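\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jet}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Ly}{\mathcal{F}}
\newcommand{\Hz}{\mathring{H}}
\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dv}{div}

\title[Viscous surface waves with bending energies]
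{A short proof of global well-posedness and decay for viscous surface waves with generalized surface energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a periodic layer of viscous incompressible fluid whose free surface carries a general nonlinear bending energy. Remond-Tiedrez and Tice showed that small perturbations of the flat equilibrium lead to unique global solutions that decay exponentially. We give a short, self-contained proof of their theorem, including the construction of the solution. It rests on a single estimate for the difference of two solutions, which yields uniqueness directly and yields existence and decay when a Galerkin approximation is compared with its own time translates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the return to equilibrium of a viscous fluid lying between a rigid floor and an elastic free surface. We first describe the forces exerted by the surface, and then the equations and what is known about them.

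\subsection{Surface energies}

Let the surface be the graph of $\eta:\T^2\to\R$, where $\T^2=\R^2/\Z^2$. Given a density $f:\R^2\times\R^{2\times2}\to\R$, its energy is
\[
 \mathcal{W}(\eta)=\int_{\T^2}f(\jet\eta),\qquad \jet\eta=(\nabla\eta,\nabla^2\eta).
\]
This class contains the Willmore energy and its combinations with the area, which are used to model lipid membranes \cite{Hel} and sheets of ice \cite{PT}. The first variation is $\delta\mathcal{W}(\eta)=\jet^*\nabla f(\jet\eta)$, where $\jet^*$ is the formal adjoint of $\jet$. Adding gravity of strength $g\in\R$, we obtain the total surface force
\[
 K(\eta)=\jet^*\nabla f(\jet\eta)+g\eta ,
\]
a quasilinear operator of order four. Note that $K(0)=0$, and that $K(\eta)$ has mean zero if $\eta$ does.

\subsection{Fluid equations}

Fix a depth $b>0$. The fluid fills $\Omega(t)=\{x\in\T^2\times\R:-b<x_3<\eta(t,x_1,x_2)\}$. Write $\Sigma(t)$ for the top, $\Sigma_b$ for the floor, $N=(-\nabla\eta,1)$, and $\D u=\nabla u+(\nabla u)^T$. The velocity $u$, pressure $p$, and height $\eta$ satisfy
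\begin{equation}\label{euler}
\begin{cases}
 \dt u+u\cdot\nabla u+\nabla p-\Delta u=0,\quad \dv u=0&\text{in }\Omega(t),\\
 (pI-\D u)N=K(\eta)N,\quad \dt\eta=u\cdot N&\text{on }\Sigma(t),\\
 u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}

When $\mathcal{W}$ is a multiple of the area, the theory of small solutions goes back to Beale \cite{B81,B84}. In the periodic setting, Nishida--Teramoto--Yoshihara \cite{NTY} proved exponential decay with surface tension, Cheng--Zheng \cite{CZ} did so for $H^2$ velocities, and Guo--Tice \cite{GT} proved almost exponential decay without it. Tice--Zbarsky \cite{TZ} studied linear decay for surface forces of fractional order. With bending forces, Cheng--Coutand--Shkoller \cite{CCS} constructed local solutions. For linear plates and shells with inertia, Breit--Mensah--Schwarzacher--Su \cite{BMSS} recently obtained local strong solutions without structural damping, and Bukal--Kukavica--Li--Muha \cite{BKLM} obtained a priori exponential decay with damping.

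Global well-posedness and decay for \eqref{euler} with a general density $f$ is the main theorem of Remond-Tiedrez--Tice \cite{RT}. We know of no other proof of that theorem, and our purpose is to give a simpler one. We use none of the results of \cite{RT}; the only outside facts we need are the textbook ones listed in Appendix \ref{sec:standard}.

\section{Main result}

\subsection{Reformulation in a fixed domain}

We use the same coordinates as \cite{RT}. Let $\Omega=\T^2\times(-b,0)$, and identify its top $\Sigma$ with $\T^2$. Let $\ext$ be the harmonic extension, which sends $e^{2\pi i\xi\cdot\bar x}$ to $e^{2\pi i\xi\cdot\bar x+2\pi|\xi|x_3}$, where $\bar x=(x_1,x_2)$. With $\chi=1+x_3/b$ (any smooth function equal to $1$ on $\Sigma$ and to $0$ on $\Sigma_b$ would do), set
\[
 \theta=\chi\ext\eta,\qquad \Phi=\mathrm{id}+\theta e_3,\qquad
 J=\det\nabla\Phi=1+\partial_3\theta,\qquad \G=(\nabla\Phi)^{-T}.
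\]
If $J>0$, then $\Phi$ maps $\Omega$ diffeomorphically onto $\Omega(t)$. Put $\partial_i^\G=\G_{ij}\partial_j$, and build $\nabla^\G$ and $\D^\G$ from these derivatives. After composition with $\Phi$, problem \eqref{euler} reads
\begin{equation}\label{NS}
\begin{cases}
 \dt u+(u-\dt\theta\,e_3)\cdot\nabla^\G u+\nabla^\G\cdot(pI-\D^\G u)=0,\quad \nabla^\G\cdot u=0&\text{in }\Omega,\\
 (pI-\D^\G u)N=K(\eta)N,\quad \dt\eta=u\cdot N&\text{on }\Sigma,\\
 u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}

\subsection{Assumptions on the surface energy density}

We assume that $f$ is smooth. The linearization $A=\jet^*\nabla^2f(0)\jet+g$ of $K$ at $0$ is a Fourier multiplier with a real symbol $\hat A$. We assume that it is strictly elliptic on functions of mean zero:\footnote{This is hypothesis (3) in Section 2.2 of \cite{RT}, in the form in which it is explained and used there. The formula for the symbol displayed there omits the powers of $2\pi i$. The normalization $f(0)=0$, $\nabla f(0)=0$ of \cite{RT} does not affect $K$.}
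\begin{equation}\label{elliptic}
 \hat A(\xi)\ge c|\xi|^4\quad\text{for some $c>0$ and all }\xi\in\Z^2\setminus\{0\}.
\end{equation}
No sign is imposed on $g$.

\subsection{Statement of the main result}

Write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$ and $|\cdot|_s$ for that of $H^s(\T^2)$. The energy and dissipation are
\begin{align*}
 \En&=\|u\|_2^2+\|\dt u\|_0^2+\|p\|_1^2+|\eta|_{9/2}^2+|\dt\eta|_2^2,\\
 \Ds&=\|u\|_3^2+\|\dt u\|_1^2+\|p\|_2^2+|\eta|_{11/2}^2+|\dt\eta|_{5/2}^2+|\dt^2\eta|_{1/2}^2 .
\end{align*}
A \emph{solution} on $[0,T]$ is a triple $(u,p,\eta)$ with $J>0$, $\En\in L^\infty(0,T)$, and $\Ds\in L^1(0,T)$ that satisfies \eqref{NS} almost everywhere.

\begin{definition}\label{admissible}
A pair $(u_0,\eta_0)\in H^2(\Omega;\R^3)\times H^{9/2}(\T^2)$ is \emph{admissible} if $\int_{\T^2}\eta_0=0$ and, with $\G$ and $N$ computed from $\eta_0$,
\[
 \nabla^\G\cdot u_0=0,\qquad u_0|_{\Sigma_b}=0,\qquad
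 (\D^\G u_0)N\text{ is parallel to $N$ on }\Sigma,\qquad u_0\cdot N\in H^2(\Sigma).
\]
Its size is $\In=\|u_0\|_2^2+|\eta_0|_{9/2}^2+|u_0\cdot N|_2^2$.
\end{definition}

This is Definition 6.4 of \cite{RT}. The superscript $\G$ is not displayed there, but the first and third conditions are those of \eqref{NS} at time $0$, which the data of any solution must satisfy.

\begin{theorem}\label{main}
Assume that $f$ is smooth and that \eqref{elliptic} holds. There are $C,\lambda,\epsilon>0$ such that every admissible $(u_0,\eta_0)$ with $\In\le\epsilon$ is the initial value of a solution of \eqref{NS} on $[0,\infty)$ satisfying
\begin{equation}\label{decay}
 \sup_{t\ge0}e^{\lambda t}\En(t)+\int_0^\infty e^{\lambda t}\Ds(t)\,dt\le C\En(0).
\end{equation}
Any solution on an interval $[0,T]$ with the same data coincides with this one. Moreover, $\En(0)$, $\In$, and $\|\dt u(0)\|_0^2+|\dt\eta(0)|_2^2$ are comparable.
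\end{theorem}

This is Theorem 2.1 of \cite{RT}. By the last assertion it also contains the sharper Theorem 6.11 there. For the solution we construct, $\dt u$ and $p$ are weakly continuous in time and \eqref{NS} holds at every $t\ge0$, so $\En(t)$ is defined for every $t\ge0$.

\section{Discussion}

\subsection{Difficulties}

The dissipation does not control the term obtained by differentiating $K(\eta)-A\eta$ in time and testing with $\dt u$; see \cite[Remark 5.3]{RT}. The symmetry of the second variation along the solution must therefore be used. In \cite{RT} this is done through energy identities for one time derivative and up to two horizontal derivatives of \eqref{NS}. These produce twelve types of error terms, one of which contains $\dt p$. Three versions of the energy and dissipation are then compared. Global existence follows by a continuation argument from a separate local theory, which is only sketched.

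\subsection{Strategy of the proof}

Three observations let us avoid these steps.

First, a Piola transform of the velocity and the test functions removes the pressure and makes the kinematic condition linear. Apart from a symmetric matrix multiplying the time derivative, all the fluid nonlinearities then form one smooth map $R$ on a neighborhood of $0$ in $H^1(\Omega)\times H^{5/2}(\T^2)$. Since $R$ vanishes to second order, its Lipschitz constant is small. No term-by-term estimates are needed.

Second, if we add one cross term to the natural $L^2\times H^2$ energy of the difference of two solutions, then the dissipation becomes exactly the $H^1\times H^{5/2}$ norm. This gives a stability estimate, Proposition \ref{stability}, which is the only energy estimate in the paper.

Third, the equation is autonomous, so we may compare a solution with its time translates. This bounds the time derivative, and in particular $|\dt\eta|_{5/2}$, which is the quantity that two horizontal derivatives supply in \cite{RT}. The bound closes without any Stokes regularity. Hence it applies to Galerkin approximations of the nonlinear problem and gives global solutions at once. The remaining norms in $\En$ and $\Ds$ are recovered at the end, at each fixed time.

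\subsection{Sources of the ideas}

The individual devices are known. The change of velocity is Beale's \cite{B84}; see also \cite{WTK}. Keeping the Hessian of $f$ along the solution inside the energy is the central idea of \cite{RT}. Chueshov--Ryzhkova \cite{CR} used a solenoidal extension of a plate displacement both in a cross term and in a Galerkin basis, and Muha--Schwarzacher \cite{MS} gained fractional derivatives of a nonlinear shell by testing with such extensions. Bounding the time derivative of Galerkin approximations goes back to Kiselev--Ladyzhenskaya \cite{KL}, and an estimate of this kind, obtained with difference quotients, is central in \cite{BMSS}. Deducing time regularity from stability is standard for nonlinear semigroups \cite{Bre}. The use of one Stokes problem with prescribed normal velocity at both levels of regularity appears in \cite{CZ}. Our contribution is the stability estimate in norms for which these devices close on their own.

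\section{Notation}

\subsection{Basics}

We write $\alpha\lesssim\beta$ for $\alpha\le C\beta$. The constants $c,C>0$ depend only on $f$, $g$, $b$, and $\chi$. The parameter $\delta\in(0,1)$ is decreased finitely many times in Section \ref{sec:apriori} and is then fixed; the constants do not depend on it. A prime denotes $d/dt$. We use $(\cdot,\cdot)$ for the integral pairing on $\Omega$ and $\ip{\cdot}{\cdot}$ for other duality pairings. On $\T^2$ we let $\Lambda=(1-\Delta)^{1/2}$ and $|h|_s=\|\Lambda^sh\|_{L^2}$, and $\Hz^s$ is the subspace of $H^s$ of mean zero.

\subsection{Function spaces}

Let
\[
 V=\{v\in H^1(\Omega;\R^3):\dv v=0,\ v|_{\Sigma_b}=0\},\qquad \gamma v=v_3|_\Sigma .
\]
The map $\gamma:V\to\Hz^{1/2}$ is bounded. By Lemma \ref{lift} it has a linear right inverse $L$ with
\begin{equation}\label{Lbound}
 \|Lh\|_0\lesssim|h|_{-1/2},\qquad \|Lh\|_1\lesssim|h|_{1/2}.
\end{equation}
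For $X=(v,\eta)$ we use the norms
\[
 \|X\|_E^2=\|v\|_0^2+|\eta|_2^2,\qquad \|X\|_D^2=\|v\|_1^2+|\eta|_{5/2}^2 .
\]
Let $Z=V\times\Hz^{5/2}$ with the norm $\|\cdot\|_D$, and let $\Ball=\{(v,\eta)\in Z:\|v\|_1+|\eta|_{7/2}<\delta\}$.

\subsection{Geometric coefficients}

To $X=(v,\eta)$ near $0$ in $Z$ we associate
\begin{gather*}
 P=J^{-1}\nabla\Phi,\qquad M=JP^TP,\qquad u=Pv,\\
 \dot\theta=\chi\ext\gamma v,\qquad
 \dot P=J^{-1}(e_3\otimes\nabla\dot\theta-\partial_3\dot\theta\,P),\qquad U=u-\dot\theta e_3 .
\end{gather*}
If $\eta'=\gamma v$, then $\dot\theta=\dt\theta$ and $\dot P=\dt P$. Finally, for $w,\phi\in V$ we set
\[
 B_\eta(w,\phi)=\frac12\int_\Omega J\,\D^\G(Pw):\D^\G(P\phi).
\]

\section{A priori estimates}\label{sec:apriori}

\subsection{Weak formulation}

For $j=2,3$, the map $\eta\mapsto\nabla\theta$ is bounded and linear from $H^{j+1/2}(\T^2)$ into the Banach algebra $H^j(\Omega)$. Therefore
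\begin{equation}\label{coeff}
 \eta\mapsto J,\ \G,\ P,\ P^{-1},\ M\quad\text{are smooth maps from a neighborhood of $0$ in $H^{j+1/2}$ into $H^j(\Omega)$,}
\end{equation}
and they equal the identity at $\eta=0$. By this, \eqref{bulkprod}, and Korn's inequality, on $\Ball$ we have $\frac12I\le M\le2I$, $B_\eta(\phi,\phi)\gtrsim\|\phi\|_1^2$, $\|U\|_1\lesssim\|v\|_1$, and
\begin{equation}\label{Pdot}
 \|\dot Pv\|_k\lesssim\|v\|_1\|\dot P\|_{k+1}\lesssim|\gamma v|_{k+3/2},\qquad k=0,1.
\end{equation}

Since $P^{-1}=J\G^T$, the Piola identity $\partial_j(J\G_{ij})=0$ and the relation $J\G e_3=N$ on $\Sigma$ give
\begin{equation}\label{piola}
 J\,\nabla^\G\cdot(P\phi)=\dv\phi\quad\text{in }\Omega,\qquad P\phi\cdot N=\phi_3\quad\text{on }\Sigma .
\end{equation}
Integration by parts now yields the following Green formula. Let $w\in V\cap H^2$, $q\in H^1$, and $S=qI-\D^\G(Pw)$. If $SN=\sigma N$ on $\Sigma$ for a scalar function $\sigma$, necessarily $\sigma=(SN)_3$, then
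\begin{equation}\label{green}
 (\nabla^\G\cdot S,JP\phi)=B_\eta(w,\phi)+\ip{\sigma}{\gamma\phi}\qquad\text{for all }\phi\in V.
\end{equation}

Let $(u,p,\eta)$ solve \eqref{NS} and put $v=P^{-1}u$. By \eqref{piola} we have $v\in V$ and $\eta'=\gamma v$, and by \eqref{green},
\begin{equation}\label{weak1}
 (\dt u+U\cdot\nabla^\G u,JP\phi)+B_\eta(v,\phi)+\ip{K(\eta)}{\gamma\phi}=0
\end{equation}
for all $\phi\in V$. Substituting $\dt u=Pv'+\dot Pv$, we rewrite \eqref{weak1} as
\begin{equation}\label{weak}
 (M(\eta)v',\phi)+B_0(v,\phi)+\ip{K(\eta)}{\gamma\phi}+\ip{R(X)}{\phi}=0,
\end{equation}
where
\[
 \ip{R(X)}{\phi}=B_\eta(v,\phi)-B_0(v,\phi)+(Q(X),JP\phi),\qquad Q(X)=\dot Pv+U\cdot\nabla^\G u .
\]

\begin{lemma}[The fluid nonlinearity]\label{remainder}
The map $R$ is smooth from a neighborhood of $0$ in $Z$ into $V^*$. It satisfies $R(0)=0$ and
\[
 \|R(X_1)-R(X_2)\|_{V^*}\lesssim\delta\|X_1-X_2\|_D\qquad\text{for }X_1,X_2\in\Ball .
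\]
\end{lemma}

\begin{proof}
We use \eqref{coeff} with $j=2$ and the fact that $H^2(\Omega)$ multiplies $L^2$ and $H^1$. These show that $B_\eta$ is a bounded form depending smoothly on $\eta\in H^{5/2}$. They also show that $v$ and $U$ are smooth functions of $X$ with values in $H^1\subset L^4$, and that $\dot P$ and $\nabla^\G u$ are smooth with values in $L^2$. So $Q$ is smooth with values in $L^{4/3}$, which is dual to $L^4$, and $R$ is smooth. The four functions just listed vanish at $X=0$, as does $B_\eta-B_0$, so $R(X)=O(\|X\|_D^2)$. Hence $DR(0)=0$, and $\|DR\|\lesssim\delta$ on the convex set $\Ball$.
\end{proof}

\subsection{The surface force}

For two heights $\eta_1,\eta_2$ with difference $\zeta=\eta_1-\eta_2$, we have
\begin{equation}\label{secant}
 K(\eta_1)-K(\eta_2)=A\zeta+\jet^*(a\jet\zeta),\qquad
 a=\int_0^1\big(\nabla^2f(\jet\eta_2+\tau\jet\zeta)-\nabla^2f(0)\big)\,d\tau .
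\end{equation}
The matrix field $a$ is symmetric.

\begin{lemma}[Coercivity and regularity]\label{surface}
Let $r\in\{3/2,5/2\}$.
\begin{enumerate}
\item If $\eta_1,\eta_2\in\Hz^{r+2}$ satisfy $|\eta_i|_{r+2}\le\delta$ and $0\le s\le r$, then
\[
 |K(\eta_1)-K(\eta_2)|_{s-2}\lesssim|\zeta|_{s+2},\qquad
 \ip{K(\eta_1)-K(\eta_2)}{\Lambda^{2s}\zeta}\gtrsim|\zeta|_{s+2}^2 .
\]
\item If $\eta\in\Hz^{r+2}$, $|\eta|_{r+2}\le\delta$, and $K(\eta)\in H^{r-1}$, then $|\eta|_{r+3}\lesssim|K(\eta)|_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{surfprod} we have $|a|_r\lesssim\delta$, and hence $|\jet^*(a\jet\zeta)|_{s-2}\lesssim\delta|\zeta|_{s+2}$. By \eqref{elliptic} we have $\ip{A\zeta}{\Lambda^{2s}\zeta}\gtrsim|\zeta|_{s+2}^2$. Thus (1) follows from \eqref{secant} for small $\delta$.

For (2), note that $K$ commutes with translations. Applying (1) with $s=r$ to $\eta(\cdot+y)$ and $\eta$ gives
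\[
 |\eta(\cdot+y)-\eta|_{r+2}\lesssim|K(\eta)(\cdot+y)-K(\eta)|_{r-2}\lesssim|y|\,|K(\eta)|_{r-1}.
\]
Divide by $|y|$, let $y\to0$, and recall that $\eta$ has mean zero.
\end{proof}

\subsection{The stability estimate}

We state the main estimate for a subspace $W$ of test functions, so that it covers both solutions and Galerkin approximations.

\begin{prop}[Stability]\label{stability}
There are $C_0,\lambda>0$ with the following property. Let $W$ be a closed subspace of $V$. For $i=1,2$, let $X_i=(v_i,\eta_i)\in H^1(0,T;Z)$ take values in $\Ball$ and satisfy \eqref{weak} for all $\phi\in W$ and almost every $t$. Suppose that $Y=(w,\zeta)=X_1-X_2$ satisfies $\zeta'=\gamma w$, and that $w$ and $L\Lambda\zeta$ take values in $W$. Then, with $m=\|X_1'\|_D^2+\|X_2'\|_D^2$,
\[
 e^{\lambda t}\|Y(t)\|_E^2+\int_0^te^{\lambda s}\|Y(s)\|_D^2\,ds
 \le C_0\exp\Big(C_0\int_0^tm\Big)\|Y(0)\|_E^2\qquad\text{for }0\le t\le T.
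\]
\end{prop}

\begin{proof}
Write $M=M(\eta_1)$, $K_i=K(\eta_i)$, and $\psi=L\Lambda\zeta$. From \eqref{Lbound} and $\zeta'=\gamma w$ we get
\[
 \|\psi\|_1\lesssim|\zeta|_{3/2},\qquad \|\psi'\|_0\lesssim|\gamma w|_{1/2}\lesssim\|w\|_1 .
\]
For small $\kappa\in(0,1)$, Lemma \ref{surface} with $s=0$ shows that
\[
 \Ly=\tfrac12(Mw,w)+\tfrac12\ip{K_1-K_2}{\zeta}+\kappa(Mw,\psi)
\]
is comparable to $\|Y\|_E^2$. By \eqref{secant} and the symmetry of $A$ and $a$,
\[
 \tfrac12\ip{K_1-K_2}{\zeta}'=\ip{K_1-K_2}{\gamma w}+\tfrac12\int_{\T^2}a'\jet\zeta\cdot\jet\zeta .
\]
Here $a$ and $\jet\zeta$ lie in $H^1(0,T;L^4)$ and $M$ lies in $H^1(0,T;L^\infty)$, so $\Ly$ is absolutely continuous. Subtracting the two equations \eqref{weak} with $\phi=w+\kappa\psi\in W$, we obtain
\begin{equation}\label{identity}
 \Ly'+B_0(w,w)+\kappa\ip{K_1-K_2}{\Lambda\zeta}=\mathrm{I}+\mathrm{II}+\mathrm{III},
\end{equation}
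where
\begin{align*}
 \mathrm{I}&=\kappa(Mw,\psi')-\kappa B_0(w,\psi),\\
 \mathrm{II}&=-\ip{R(X_1)-R(X_2)}{\phi},\\
 \mathrm{III}&=(M'w,\tfrac12w+\kappa\psi)-\big((M(\eta_1)-M(\eta_2))v_2',\phi\big)+\tfrac12\int_{\T^2}a'\jet\zeta\cdot\jet\zeta .
\end{align*}

By Korn's inequality and Lemma \ref{surface} with $s=1/2$, the last two terms on the left of \eqref{identity} add up to at least $c\|w\|_1^2+c\kappa|\zeta|_{5/2}^2$. We have
\[
 |\mathrm{I}|\le C\kappa\|w\|_1\big(\|w\|_1+|\zeta|_{5/2}\big)\le C\kappa\|w\|_1^2+\tfrac{c\kappa}{2}|\zeta|_{5/2}^2,
\]
so $\mathrm{I}$ can be absorbed once we fix $\kappa$ small enough. Lemma \ref{remainder} gives $|\mathrm{II}|\lesssim\delta\|Y\|_D^2$, which can be absorbed by then decreasing $\delta$.

For $\mathrm{III}$, we use \eqref{coeff} with $j=2$ and the embedding $H^{1/2}(\T^2)\subset L^4$ to see that
\[
 \|M'\|_{L^\infty}+\|v_2'\|_0+\|a'\|_{L^4}\lesssim\sqrt m,\qquad
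 \|M(\eta_1)-M(\eta_2)\|_{L^\infty}+\|\jet\zeta\|_{L^4}\lesssim\|Y\|_D .
\]
Each remaining factor is bounded in $L^2$ by $C\|Y\|_E$, and $\|Y\|_E\le\|Y\|_D$. So $|\mathrm{III}|\lesssim\sqrt m\,\|Y\|_D\|Y\|_E$. By Young's inequality we arrive at
\[
 \Ly'+c\|Y\|_D^2\le Cm\Ly .
\]
Choose $\lambda>0$ so that $\lambda\Ly\le\frac c2\|Y\|_D^2$, and apply Gronwall's inequality to $e^{\lambda t}\Ly$.
\end{proof}

\subsection{Regularity gain}

The next result concerns a single instant of time, so $\dt u$ is just a given function in it.

\begin{prop}[Stokes regularity]\label{regularity}
Let $k\in\{0,1\}$. Suppose that $(v,\eta)\in\Ball$, $\gamma v\in H^{k+3/2}$, and $\dt u\in H^k(\Omega)$, and that \eqref{weak1} holds for all $\phi\in V$. Then there is $p$ such that $(u,p,\eta)$ satisfies \eqref{NS} with $\dt\eta=\gamma v$, and
\[
 \|u\|_{k+2}+\|p\|_{k+1}+|K(\eta)|_{k+1/2}\lesssim\|\dt u\|_k+|\gamma v|_{k+3/2}.
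\]
\end{prop}

\begin{proof}
Freeze $\eta$ and $U$. Writing $S=qI-\D^\G(Pw)$, consider the linear operator
\[
 \mathcal{S}_{\eta,U}(w,q)=\Big(U\cdot\nabla^\G(Pw)+\nabla^\G\cdot S,\ \ \gamma w,\ \ (SN\cdot\partial_i\Phi|_\Sigma)_{i=1,2}\Big)
\]
between the spaces
\begin{equation}\label{spaces}
 (V\cap H^{k+2})\times\Big\{q\in H^{k+1}(\Omega):\int_\Omega q=0\Big\}\longrightarrow
 H^k(\Omega;\R^3)\times\Hz^{k+3/2}\times H^{k+1/2}(\T^2;\R^2).
\end{equation}
By \eqref{coeff} with $j=3$, \eqref{bulkprod}, and the trace theorem, it depends continuously in operator norm on $(\eta,U)\in H^{7/2}\times H^1$. At $(0,0)$ it is an isomorphism, by Lemma \ref{stokes}. For small $\delta$ it is therefore invertible, with a uniformly bounded inverse. Let
\[
 (w,q)=\mathcal{S}_{\eta,U}^{-1}(-\dt u,\gamma v,0).
\]

The vectors $\partial_1\Phi,\partial_2\Phi$ span $N^\perp$ on $\Sigma$. Hence $SN=\sigma N$, with $|\sigma|_{k+1/2}\lesssim\|w\|_{k+2}+\|q\|_{k+1}$. Test the equation for $(w,q)$ using \eqref{green}, and subtract the result from \eqref{weak1}. This gives
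\[
 \big(U\cdot\nabla^\G(P(v-w)),JP\phi\big)+B_\eta(v-w,\phi)+\ip{K(\eta)-\sigma}{\gamma\phi}=0\qquad\text{for all }\phi\in V.
\]
For $\phi=v-w$ the last term vanishes, so $(c-C\delta)\|v-w\|_1^2\le0$ and $v=w$. Since $\gamma$ maps onto $\Hz^{1/2}$ and $K(\eta)$ has mean zero, it then follows that $K(\eta)=\sigma-\int_\Sigma\sigma$. Thus $p=q-\int_\Sigma\sigma$ has the required properties.
\end{proof}

\section{Global well-posedness and decay}

Let $(u_0,\eta_0)$ be admissible, with $\In$ small. Put $v_0=P(\eta_0)^{-1}u_0$ and $X_0=(v_0,\eta_0)$. By \eqref{coeff} and \eqref{piola},
\begin{equation}\label{data}
 X_0\in\Ball,\qquad \|v_0\|_2+|\gamma v_0|_2+|\eta_0|_{9/2}\lesssim\sqrt\In .
\end{equation}

\subsection{Global weak solutions}

\begin{prop}[Existence]\label{existence}
If $\In$ is small enough, there is $X=(v,\eta)\in H^1_{\mathrm{loc}}([0,\infty);Z)$ with $X(0)=X_0$ and the following properties. The derivative $v'$ is weakly continuous in $L^2$. For every $t\ge0$ we have $\eta'=\gamma v$, and \eqref{weak} holds for all $\phi\in V$. Finally,
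\begin{equation}\label{bounds}
 \sup_{t\ge0}\Big(\|v\|_1^2+|\eta|_{7/2}^2+e^{\lambda t}\|X'\|_E^2\Big)+\int_0^\infty e^{\lambda t}\|X'\|_D^2\,dt\lesssim\In .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The approximate problem.}
Let $\mathcal{P}_n$ be the space of real trigonometric polynomials with frequencies $0<|\xi|\le n$, and let $\Pi_n$ be the orthogonal projection onto it. Choose a dense sequence $(\phi_j)$ in $\ker\gamma\subset V$, and set
\[
 V_n=L\mathcal{P}_n+\operatorname{span}\{\phi_1,\dots,\phi_n\}.
\]
Then $\gamma V_n=\mathcal{P}_n$, and $\bigcup_nV_n$ is dense in $V$. We look for $X=(v,\eta)$ in the \emph{affine} space $X_0+V_n\times\mathcal{P}_n$ such that
\[
 X(0)=X_0,\qquad \eta'=\Pi_n\gamma v,\qquad \eqref{weak}\text{ holds for all }\phi\in V_n .
\]
The data are not projected, so they retain the compatibility conditions of Definition \ref{admissible}. Since $M$ is positive definite, this is a smooth autonomous ODE on the intersection of $\Ball$ with a finite-dimensional affine space. Let $[0,T_*)$ be its maximal interval of existence. The constants below do not depend on $n$.

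\emph{Step 2: The initial time derivative.}
Let $S_0=-\D^\G u_0$. By admissibility $S_0N=\sigma_0N$ on $\Sigma$. So \eqref{green} turns \eqref{weak} at $t=0$ into
\[
 (Mv'(0),\phi)=-(Q(X_0)+\nabla^\G\cdot S_0,JP\phi)-\ip{K(\eta_0)-\sigma_0}{\gamma\phi},\qquad \phi\in V_n .
\]
By \eqref{data}, \eqref{Pdot}, \eqref{bulkprod}, and Lemma \ref{surface}(1) with $r=s=5/2$,
\[
 \|Q(X_0)\|_0+\|\nabla^\G\cdot S_0\|_0+|K(\eta_0)|_{1/2}+|\sigma_0|_{1/2}\lesssim\sqrt\In .
\]
For $h\in H^{1/2}$ and $\phi\in V$, the divergence theorem gives $|\ip{h}{\gamma\phi}|=|(\nabla\ext h,\phi)|\lesssim|h|_{1/2}\|\phi\|_0$. Taking $\phi=v'(0)$, we find $\|v'(0)\|_0\lesssim\sqrt\In$. Also $|\eta'(0)|_2\le|\gamma v_0|_2$. Hence $\|X'(0)\|_E^2\lesssim\In$.

\emph{Step 3: Uniform bounds.}
For $\tau>0$ the difference $(w,\zeta)=X(\cdot+\tau)-X$ lies in $V_n\times\mathcal{P}_n$. So $\zeta'=\Pi_n\gamma w=\gamma w$ and $L\Lambda\zeta\in V_n$, and Proposition \ref{stability} applies to $X(\cdot+\tau)$ and $X$ with $W=V_n$. Dividing by $\tau^2$ and letting $\tau\to0$, we obtain for $t<T_*$
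\[
 e^{\lambda t}\|X'(t)\|_E^2+y(t)\le Ce^{2C_0y(t)}\In,\qquad
 y(t):=\int_0^te^{\lambda s}\|X'(s)\|_D^2\,ds .
\]
If $Ce^{2C_0}\In<1$, then $y$ cannot take the value $1$. Since $y$ is continuous and $y(0)=0$, we have $y<1$ throughout, and so
\[
 e^{\lambda t}\|X'(t)\|_E^2+y(t)\lesssim\In,\qquad
 \|X(t)\|_D\le\|X_0\|_D+\sqrt{y(t)/\lambda}\lesssim\sqrt\In .
\]

To bound $|\eta|_{7/2}$, put $h=\eta-\eta_0\in\mathcal{P}_n$ and take $\phi=L\Lambda^3h\in V_n$ in \eqref{weak}. Since $\|\phi\|_1\lesssim|h|_{7/2}$, Lemma \ref{surface}(1) with $r=s=3/2$ and Lemma \ref{remainder} give
\[
 |h|_{7/2}^2\lesssim\ip{K(\eta)-K(\eta_0)}{\Lambda^3h}
 \lesssim\big(\|v'\|_0+\|X\|_D+|K(\eta_0)|_{-1/2}\big)|h|_{7/2}\lesssim\sqrt\In\,|h|_{7/2}.
\]
Thus $\|v\|_1+|\eta|_{7/2}\le C\sqrt\In\le\delta/2$ if $\In$ is small. The trajectory stays in a compact subset of the domain of the ODE, so $T_*=\infty$ and \eqref{bounds} holds.

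\emph{Step 4: Passage to the limit.}
Now write $X_n=(v_n,\eta_n)$ for the approximations. Along a subsequence, $X_n'$ converges weakly in $L^2(e^{\lambda t}dt;Z)$. Call the limit $X'$ and set $X(t)=X_0+\int_0^tX'$. For every $t$, the sequence $X_n(t)$ converges weakly to $X(t)$ in $Z$, and hence also in $V\times H^{7/2}$. In particular $\eta_n'(t)=\Pi_n\gamma v_n(t)\rightharpoonup\gamma v(t)$, so $\eta'=\gamma v$.

Fix $t$. By Rellich's theorem $\eta_n\to\eta$ in $H^{13/4}$. So $\jet\eta_n$ converges uniformly, and the coefficients in \eqref{coeff} converge in $H^2(\Omega)$. In $Q(X_n)$, the factors $v_n$ and $U_n$ converge weakly in $H^1$ and hence strongly in $L^4$, while the other two factors converge weakly in $L^2$. Therefore the last three terms of \eqref{weak} converge for each $\phi\in\bigcup_jV_j$.

The sequence $v_n'(t)$ is bounded in the closure of $V$ in $L^2$. Each of its weak limit points satisfies \eqref{weak} in place of $v'$, first for $\phi\in\bigcup_jV_j$ and then, by density, for all $\phi\in V$. Since $M$ is positive definite, there is only one such point. So $v_n'(t)$ converges weakly in $L^2$ for every $t$, and by dominated convergence the limit is a representative of $v'$. The same argument, applied to $X(t_j)$ with $t_j\to t$, shows that this representative is weakly continuous. Finally, \eqref{bounds} follows by weak lower semicontinuity.
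\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and decay.}
Let $X$ be given by Proposition \ref{existence}, and let $u=Pv$. Then $\dt u=Pv'+\dot Pv$, and \eqref{weak1} holds for every $t$. By \eqref{Pdot},
\begin{equation}\label{dtu}
 \|\dt u\|_k\lesssim\|v'\|_k+|\eta'|_{k+3/2},\qquad k=0,1.
\end{equation}
Proposition \ref{regularity} with $k=0$ gives a pressure $p$ for which \eqref{NS} holds at every $t$. The function $\dt u$ is weakly continuous in $L^2$. The same is true of $p$ in $H^1$, because $(\eta,U)$ is continuous in $H^{7/2}\times H^1$ by the bound that follows and interpolation, and so $\mathcal{S}_{\eta,U}^{-1}$ is norm continuous in $t$. Combining Proposition \ref{regularity} with Lemma \ref{surface}(2) for $r=3/2$, and then using \eqref{dtu} and \eqref{bounds}, we get
\begin{equation}\label{Ebound}
 \En\lesssim\|\dt u\|_0^2+|\dt\eta|_2^2\lesssim\|X'\|_E^2\lesssim e^{-\lambda t}\In .
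\end{equation}

In particular $|\eta|_{9/2}\le\delta$ if $\epsilon$ is small. For almost every $t$ we may therefore use Proposition \ref{regularity} with $k=1$ and Lemma \ref{surface}(2) with $r=5/2$. The pressure is the same one, since \eqref{NS} determines $\nabla^\G p$ and the trace of $p$ on $\Sigma$. As $|\dt^2\eta|_{1/2}=|\gamma v'|_{1/2}\lesssim\|v'\|_1$, we obtain
\[
 \Ds\lesssim\|v'\|_1^2+|\eta'|_{5/2}^2=\|X'\|_D^2 .
\]
By \eqref{bounds}, the left side of \eqref{decay} is at most $C\In$. Since $\dt\eta(0)=u_0\cdot N$, we have $\In\le\En(0)$. This proves \eqref{decay}. Together with \eqref{Ebound} at $t=0$, it also proves the last assertion of the theorem.

\emph{Uniqueness.}
Let $(\tilde u,\tilde p,\tilde\eta)$ be any solution on $[0,T]$ with the same data, and define $\tilde X=(\tilde v,\tilde\eta)$ by $\tilde v=P(\tilde\eta)^{-1}\tilde u$. The matrix $P^{-1}=JI-e_3\otimes\nabla\theta$ is affine in $\nabla\theta$, so it lies in $H^1(0,T;H^2(\Omega))$. With \eqref{piola}, this gives $\tilde\eta'=\gamma\tilde v$ and $\tilde X\in H^1(0,T;Z)$. As $\tilde\eta$ is bounded in $H^{9/2}$, interpolation shows that $\tilde X$ is continuous in $V\times H^{7/2}$.

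Let $[0,t_0]$ be the largest interval on which $\tilde X=X$, and suppose that $t_0<T$. By continuity, $\tilde X$ stays in $\Ball$ for a short time after $t_0$, and it satisfies \eqref{weak} there. Proposition \ref{stability} with $W=V$, started at $t_0$, shows that $\tilde X=X$ on that short interval. This contradicts the choice of $t_0$. Hence $(\tilde u,\tilde\eta)=(u,\eta)$ on $[0,T]$, and then $\tilde p=p$ by \eqref{NS}.
\end{proof}

\begin{remark}
Proposition \ref{stability} also gives dependence on the data. Any two of the solutions above satisfy $\|X_1(t)-X_2(t)\|_E^2\lesssim e^{-\lambda t}\|X_1(0)-X_2(0)\|_E^2$ for all $t\ge0$.
\end{remark}

\appendix

\section{Generic tools}

\subsection{Standard inequalities}\label{sec:standard}

Besides the Sobolev, trace, interpolation, and Rellich theorems, we use the following facts.
\begin{enumerate}
\item Parseval's identity gives $\|\ext h\|_j\lesssim|h|_{j-1/2}$ for $j=1,2,3,4$.
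\item The Sobolev embeddings in $\Omega$ give
\begin{equation}\label{bulkprod}
 \|FG\|_i\lesssim\|F\|_j\|G\|_i\quad(j=2,3,\ 0\le i\le j),\qquad
 \|FG\|_k\lesssim\|F\|_1\|G\|_{k+1}\quad(k=0,1).
\end{equation}
\item On $\T^2$, if $r>1$, $0\le s\le r$, and $F$ is smooth, then
\begin{equation}\label{surfprod}
 |yz|_s\le C_{r,s}|y|_r|z|_s,\qquad |F(z)-F(0)|_r\le C_{r,F}|z|_r\quad\text{if }|z|_r\le1 .
\end{equation}
See \cite[Chapters 4 and 5]{RS}.
\item Korn's inequality: $\|\phi\|_1\lesssim\|\D\phi\|_0$ for $\phi\in H^1(\Omega;\R^3)$ vanishing on $\Sigma_b$. See \cite[Lemma 2.7]{B81}.
\item The divergence maps $H^1_0(\Omega;\R^3)$ onto the functions of mean zero in $L^2(\Omega)$. This is \cite[Theorem III.3.1]{Gal}, applied on the box $(0,1)^2\times(-b,0)$.
\end{enumerate}

\subsection{Solenoidal extension}

\begin{lemma}\label{lift}
There is a linear map $L:\Hz^{1/2}\to V$ that satisfies $\gamma Lh=h$ and \eqref{Lbound}.
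\end{lemma}

\begin{proof}
Fix $\rho\in C^\infty(\R)$ with $\rho(0)=1$ and $\rho=0$ on $(-\infty,-b/2]$, and let $\rho_1$ be its derivative. Set
\[
 Lh=\sum_{\xi\in\Z^2\setminus\{0\}}\hat h(\xi)\,e^{2\pi i\xi\cdot\bar x}
 \Big(\frac{i\xi}{2\pi|\xi|}\rho_1(|\xi|x_3),\ \rho(|\xi|x_3)\Big).
\]
Each term is divergence free and vanishes on $\Sigma_b$, and $Lh$ is real if $h$ is. Parseval's identity and the substitution $x_3\mapsto|\xi|x_3$ give $\|Lh\|_j^2\lesssim\sum_\xi|\xi|^{2j-1}|\hat h(\xi)|^2$ for $j=0,1$.
\end{proof}

\subsection{The Stokes problem in the flat slab}

The following result is classical; we include its short proof.

\begin{lemma}\label{stokes}
For $k=0,1$, the map $(w,q)\mapsto\big(\nabla q-\Delta w,\ \gamma w,\ -(\D w\,e_3)_{i=1,2}|_\Sigma\big)$ is an isomorphism between the spaces \eqref{spaces}.
\end{lemma}

\begin{proof}
Let $(F,h,\beta)$ be given, and let $\mathcal{U}=\{\phi\in H^1(\Omega;\R^3):\phi|_{\Sigma_b}=0,\ \phi_3|_\Sigma=0\}$. In weak form, we seek $w\in Lh+\ker\gamma$ and $q\in L^2$ of mean zero such that
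\[
 \tfrac12(\D w,\D\phi)-(q,\dv\phi)=(F,\phi)-\ip{\beta}{(\phi_1,\phi_2)|_\Sigma}\qquad\text{for all }\phi\in\mathcal{U}.
\]
Restricting to $\phi\in\ker\gamma$ determines $w$, by Korn's inequality and the Lax--Milgram theorem. By fact (5), the divergence maps $\mathcal{U}$ onto the functions of mean zero, and its kernel is $\ker\gamma$. This determines $q$. The solution is thus unique, and
\[
 \|w\|_1+\|q\|_0\lesssim\|F\|_{\mathcal{U}^*}+|h|_{1/2}+|\beta|_{-1/2}.
\]

The problem is invariant under horizontal translations, and $\|\partial_iF\|_{\mathcal{U}^*}\le\|F\|_0$ for $i=1,2$. So difference quotients bound the horizontal derivatives of $(w,q)$ of order at most $k+1$ in $H^1\times L^2$ by $\|F\|_k+|h|_{k+3/2}+|\beta|_{k+1/2}$. The other derivatives are bounded by using, in this order, the identities
\[
 \partial_3w_3=-\partial_1w_1-\partial_2w_2,\qquad
 \partial_3q=F_3+\Delta w_3,\qquad
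 \partial_3^2w_i=\partial_iq-F_i-(\partial_1^2+\partial_2^2)w_i\quad(i=1,2).
\]
When $k=1$, we apply them first to the horizontal derivatives of $(w,q)$ and then to $(w,q)$ itself. Hence $(w,q)\in H^{k+2}\times H^{k+1}$ with the required bound, and integrating by parts recovers the boundary condition.
\end{proof}

\end{document}
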